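\documentclass[aps,prd,onecolumn,11pt,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\allowdisplaybreaks

\begin{document}

\title{Leading-Power Factorization in a Photon Background:\\
A Nonperturbative Theorem and Sharp Criteria for Vacuum Behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove leading-power (LP) factorization for $N$ energetic Dirac particles coupled to all quantized photon modes below the soft scale $Q\lambda$, in a Gaussian background of arbitrary anisotropy and polarization. The theorem holds for any charge and background strength and needs no infrared or rapidity regulator. It covers the full collinear time $1/(Q\lambda^2)$ with norm error $O(\sqrt{\lambda\ln(1/\lambda)})$. The background enters in exactly two places: a Wilson-line soft function and a mass shift in each collinear factor. We give necessary and sufficient conditions for each to take its vacuum value. Contrary to a recent claim, every nonzero occupation number is visible at LP. For statistical mixtures of backgrounds, the factorized form survives if and only if the mass shift does not fluctuate. Hard and collinear photons and fermion loops are not included.
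\end{abstract}

\maketitle

\section{Introduction}

Charged particles produced in an ultraperipheral collision or in a radiation bath move through a populated photon state. To use a vacuum factorization formula there, one must know which factors the background changes and how large the remainder is. Li~\cite{Li} studied this question for backgrounds that add a tensor $\Delta_{\mu\nu}(k)$ to the numerator of the photon propagator, and reached three conclusions. The collinear sectors are unchanged at LP. The soft function is unchanged if $n^\mu\bar n^\nu\Delta_{\mu\nu}=0$. An occupation number $f(k)$ of real photons is therefore invisible at LP. Subsequent work applies the Bose factor $1+f$ to a tagged photon~\cite{Li2}.

Two bodies of earlier work bear on these conclusions. In the vacuum, soft fields decouple into Wilson lines order by order in perturbation theory~\cite{BPS,FS}. In a thermal bath, Weldon~\cite{Weldon} exponentiated the radiation from a prescribed eikonal current, and Indumathi~\cite{Indumathi} showed infrared cancellation to all orders. Gupta \emph{et al.}~\cite{Gupta} obtained the resulting momentum distribution, taking factorization as an assumption. Separately, radiation is known to shift the mass of a charged particle. This was found for plane waves by Brown and Kibble~\cite{BK} and for a thermal bath at one loop by Donoghue and Holstein~\cite{DH}. Caron-Huot~\cite{CH} expressed the weak-coupling shift as a lightlike field-strength correlator.

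Here we derive factorization from the Dirac dynamics itself, without expanding in the charge or in $f$. Theorem~1 shows that the Wilson lines and the mass shift are the only effects that survive at LP, and bounds everything else. It includes ultrasoft photons, soft photons parallel to the particles, and Coulomb exchange. To our knowledge no such nonperturbative statement has been proved before.

The theorem leads to sharp criteria, which correct all three conclusions of Ref.~\cite{Li}. The collinear factors change for every $f\neq0$. The soft function is unchanged only when the background polarization is orthogonal to every Wilson line (Theorem~2). For mixtures of Gaussian states the factorized form itself can fail, and the propagator does not determine whether it does (Theorem~3).

Our setting is the soft sector of QED, with a smooth ultraviolet cutoff at a multiple of $Q\lambda$. The hard process supplies the initial state. We do not prove factorization for full QED with hard and collinear photons and fermion loops.

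Section~\ref{sec:state} defines the background and its propagator. Section~\ref{sec:fact} states and proves the factorization theorem. Section~\ref{sec:soft} derives the criteria and applies them to a back-to-back pair. Section~\ref{sec:concl} concludes.

\section{Photon field and propagator in the background}
\label{sec:state}

We work in Coulomb gauge and set $Q\lambda=1$. Vectors are three-vectors unless stated otherwise. Let $\omega=|k|$, let $P_T$ project orthogonally to $k$, and let $\varphi(\omega)$ be a smooth real cutoff that vanishes for $\omega\ge\omega_0$. It need not vanish at $\omega=0$.

Let $\Phi(h)$ be the free field smeared with a transverse function $h(k)$. With $(h,h')=\int d^3k\,\bar h\cdot h'$ and $\sigma(h,h')=\operatorname{Im}(h,h')$, we have $[\Phi(h),\Phi(h')]=2i\sigma(h,h')$. The component of the potential along a vector $w$ is
\begin{equation}
w\cdot A(t,x)=\Phi\big(g^w e^{i\omega t-ik\cdot x}\big),\qquad
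g^w=g_0P_Tw,\qquad g_0=\frac{\varphi(\omega)}{\sqrt{(2\pi)^32\omega}} .
\end{equation}

The background is the Gaussian state
\begin{equation}
\big\langle e^{i\Phi(h)}\big\rangle_f=e^{-\|h\|_f^2/2},\qquad
\|h\|_f^2=\big(h,(1+2f)h\big),\qquad 0\le f(k)\le F/\omega .
\label{state}
\end{equation}
Here $f(k)$ is a measurable Hermitian matrix on the two polarizations, and $F$ is any constant. A Planck spectrum is allowed, with $F=T$. All statements about $f$ refer to modes with $\varphi\ne0$. We use the Araki--Woods representation~\cite{AW}, in which the state is the vacuum $\Omega$ of a doubled Fock space with number operator $\cN$:
\begin{equation}
\Phi(h)=a(\tilde h)+a^\dagger(\tilde h),\qquad
\tilde h=\sqrt{1+f}\,h\oplus\overline{\sqrt f\,h},\qquad \|\tilde h\|=\|h\|_f .
\end{equation}

The two-point function is $\langle\Phi(h)\Phi(h')\rangle_f=(h,h')+2\operatorname{Re}(h,fh')$. Its background part is the same for both operator orderings. For an unpolarized, even $f$, the term added to the Feynman propagator is therefore the polarization sum times
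\begin{equation}
2\pi\delta(k^\mu k_\mu)\,f=\left[\frac{i}{k^\mu k_\mu+i\varepsilon}-\frac{i}{k^\mu k_\mu-i\varepsilon}\right]f ,
\end{equation}
as is familiar from thermal field theory~\cite{Weldon,Gupta}. Reference~\cite{Li} retains only the first term. Since both prescriptions occur, the vacuum analysis of pinch surfaces cannot simply be carried over. We estimate the time evolution directly instead.

\section{LP factorization with a controlled remainder}
\label{sec:fact}

\subsection{Setup and power counting}

Consider $N$ distinguishable Dirac particles with charges $e_j\ne0$, distinct directions $n_j$, and energies $E_j=z_j/\lambda$ with $z_j>0$. Antiparticles are treated as particles of opposite charge. The masses $m_j\ge0$ and the transverse momenta are of order one, which is the usual collinear scaling. In the interaction picture of the photon field,
\begin{equation}
H(t)=\sum_j\big[\alpha_j\cdot(p_j-e_jA(t,x_j))+\beta_jm_j\big]+V,\qquad
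V=\sum_{j<l}e_je_l\int\!\frac{d^3k}{(2\pi)^3}\frac{\varphi^2}{\omega^2}e^{ik\cdot(x_j-x_l)} .
\end{equation}

For each particle, $\parallel$ and $\perp$ refer to $n_j$, and $r=1,2$ labels transverse components. Define
\begin{equation}
y_j=x_j-n_jt,\quad \bar y_j=(n_j\cdot y_j)n_j,\quad \nu_j=\omega-n_j\cdot k,\quad
P_j^\pm=\tfrac12(1\pm\alpha_{j\parallel}),\quad P=\prod_jP_j^+ .
\end{equation}
Write the state as $\exp[i\sum_jE_j(n_j\cdot x_j-t)]\,\psi(t,y)$. The hard process prepares $\psi(0,y)=\phi(y)\Omega$, where $\phi=P\phi$ is a normalized Schwartz function. The Schr\"odinger equation becomes
\begin{equation}
i\partial_t\psi=\Big\{H_{\rm eik}+\sum_j\big[-2P_j^-(E_j+\Pi_{j\parallel})+\alpha_j^r\Pi_j^r+\beta_jm_j\big]\Big\}\psi ,
\label{exact}
\end{equation}
with $\Pi_j=p_j-e_jA(t,x_j)$ and $H_{\rm eik}=V-\sum_je_j\,n_j\cdot A(t,x_j)$.

This evolution exists for any coupling. The operators $\alpha_j$ and $V$ are bounded, while $A$ is bounded by $C(\cN+1)^{1/2}$ and changes $\cN$ by one. The $m$th term of the Dyson series about the free Dirac evolution is thus bounded by $(Ct)^m/\sqrt{m!}$. Applying $\nabla$ or $\cN$ costs only a power of $m$. The series therefore defines a solution in the domain of $\nabla$ and $\cN^{1/2}$, on which $H(t)$ is symmetric. If $\psi'$ lies in this domain and solves Eq.~\eqref{exact} up to a residual $\delta(t)$, differentiating $\|\psi-\psi'\|^2$ gives
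\begin{equation}
\|\psi(t)-\psi'(t)\|\le\|\psi(0)-\psi'(0)\|+\int_0^t\|\delta(s)\|\,ds .
\label{duhamel}
\end{equation}

The soft operator is
\begin{equation}
G(t,y)=e^{i\Theta(t,y)+i\Phi(h(t,y))},\qquad
h(t,y)=\sum_je_j\frac{g^{n_j}}{i\nu_j}\big(e^{i\nu_jt-ik\cdot y_j}-e^{-ik\cdot\bar y_j}\big).
\label{G}
\end{equation}
For each particle, this is the lightlike Wilson line ending at $(t,x_j)$, divided by a parallel line ending at $(0,\bar y_j)$. The ratio needs no regulator. The real phase $\Theta$, given in Eq.~\eqref{Theta}, contains the Coulomb phases and is independent of $f$, $z_j$ and $\lambda$.

The collinear operator is a product over the particles:
\begin{equation}
\cJ(\tau)=e^{-i\tau H_c},\qquad H_c=\sum_j\frac{p_{j\perp}^2+M_j^2}{2z_j},\qquad
M_j^2=m_j^2+e_j^2\big(\kappa_0+\kappa[f]\big),
\label{J}
\end{equation}
where
\begin{equation}
\kappa_0=\int\!\frac{d^3k}{(2\pi)^3\omega}\,\varphi^2,\qquad
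\kappa[f]=\int\!\frac{d^3k}{(2\pi)^3\omega}\,\varphi^2\,\tr f(k).
\end{equation}
The constant $\kappa_0$ is a vacuum mass renormalization.

\medskip\noindent\textbf{Theorem 1.} \emph{Fix $\tau_0>0$. For $0<\lambda\le1/2$ and $0\le t\le\tau_0/\lambda$,}
\begin{equation}
\big\|\psi(t)-G(t)\,\cJ(\lambda t)\,G(0)^\dagger\,\phi\,\Omega\big\|\le C\epsilon_\lambda,\qquad
\epsilon_\lambda=\sqrt{\lambda\ln(1/\lambda)} .
\label{main}
\end{equation}
\emph{The constant $C$ is independent of $\lambda$ and $t$, and depends on $f$ only through $F$. For bounded $f$ the logarithm can be dropped, with $C$ then depending on the bound.}

\medskip
In ordinary units the time range is $\tau_0/(Q\lambda^2)$, the formation time of collinear radiation. The two-photon coupling that produces $\kappa[f]$ is suppressed by $1/Q$, but over this time it accumulates to an LP effect.

We use the following notation in the proof. Put $\jb t=2+|t|$, and similarly for vectors. Let $\cS$ be the space of spinor- and Fock-valued functions $u(y)$ for which all the norms $\|\jb y^d\partial_y^\beta(\cN+1)^du\|$ are finite. We write $X(t)=\cO(w(t))$ if each such norm of $X(t)u$ is bounded by $Cw(t)$ times finitely many such norms of $u$. Orders multiply under composition.

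The standard Fock-space bounds give three classes of $\cO(w)$ operators: scalar functions, fields $\Phi(h)$, and normal-ordered quadratic operators. In each case it suffices that every $y$-derivative is bounded by $w(t)$ times a polynomial in $y$. The bound is taken in absolute value, in $\|\cdot\|_f$, and in the Hilbert--Schmidt norm of the kernel, respectively.

\subsection{Control of the momentum regions}

Let $\theta_j$ be the angle between $k$ and $n_j$. We shall use
\begin{equation}
|g^{n_j}|=g_0\sin\theta_j,\qquad \omega\sin^2\theta_j\le2\nu_j,\qquad
\frac{d^3k}{\omega}=d\omega\,d\nu_j\,d\phi_j\quad(0<\nu_j<2\omega),
\label{geom}
\end{equation}
where $\phi_j$ is the azimuth. The first lemma controls photon exchange at late times, including the collinear and Glauber configurations.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $p\ge1$ be an integer, let $B$ be integrable on the unit sphere, and put}
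\begin{equation}
I(t,w)=\int d^3k\,\varphi^2\,\omega^{p-3}B(\hat k)\,e^{i\mu(k)t-ik\cdot w}.
\end{equation}
\emph{(a) If $\mu=\nu_j-\nu_l$ with $j\ne l$, and $B$ is smooth away from $n_j$ and $n_l$, then $|I|\le C\jb w^p\jb t^{-p}$.}

\noindent\emph{(b) If $\mu=\nu_j$, and $|B|\le C\theta_j^q$ near $n_j$ with $0<1+q/2<p$, then $|I|\le C\jb w^p\jb t^{-1-q/2}$.}

\medskip\noindent\emph{Proof.} Integrating by parts $p$ times gives $|\int_0^\infty\varphi^2\omega^{p-1}e^{i\omega\xi}d\omega|\le C\jb\xi^{-p}$. Hence
\begin{equation}
|I|\le C\jb w^p\int d^2\hat k\,|B(\hat k)|\,\jb{\mu(\hat k)t}^{-p}.
\label{radial}
\end{equation}
In case (b), $\mu(\hat k)=1-\cos\theta_j$. A neighborhood of $n_j$ contributes at most $C\int d\theta\,\theta^{q+1}\jb{\theta^2t}^{-p}\le C\jb t^{-1-q/2}$ to the angular integral. The rest contributes $C\jb t^{-p}$.

In case (a), $\mu(\hat k)=(n_l-n_j)\cdot\hat k$ is nonzero at both $n_j$ and $n_l$. Split $B$ with a smooth partition of unity, and apply Eq.~\eqref{radial} to the parts near these two points. The remaining part has smooth $B$ and is a Fourier transform evaluated at $x=w+(n_j-n_l)t$. By scaling, a smooth dyadic shell $\omega\sim2^{-m}$ contributes at most $C2^{-mp}(1+2^{-m}|x|)^{-p-1}$. The sum over shells is at most $C\jb x^{-p}\le C\jb w^p\jb t^{-p}$. \hfill$\square$

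\medskip
Next define the transverse field in light-cone gauge,
\begin{equation}
\cA_j^r(t,y)=\Phi\big(\ell_j^r\,e^{i\nu_jt-ik\cdot y_j}\big),\qquad
\ell_j^r=g^r+\frac{k^r}{\nu_j}g^{n_j},
\end{equation}
where $g^r$ is $g^w$ for the $r$th transverse unit vector $\hat e^r$. The four-vectors $(k^r/\nu_j)(1,n_j)+(0,\hat e^r)$ are orthogonal to $k^\mu$ and have Minkowski products $-\delta^{rr'}$. For vectors orthogonal to a null $k^\mu$, this product is minus the Euclidean product of their $P_T$ projections. Thus the two real vectors $\ell_j^r/g_0$ form an orthonormal polarization basis. Consequently
\begin{equation}
[\cA_j^1,\cA_j^2]=0,\qquad \sum_r\langle\cA_j^r\cA_j^r\rangle_f=\int d^3k\,g_0^2\,(2+2\tr f)=\kappa_0+\kappa[f],
\label{cond}
\end{equation}
and $\cA_j^r$ is $\cO(1)$ together with its derivatives.

\medskip\noindent\textbf{Lemma 2.} \emph{The phase $\Theta$ can be chosen so that $i\partial_tG=H_{\rm eik}G$, and so that $\pi_j=G^\dagger\Pi_jG$ satisfies}
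\begin{equation}
\pi_j^r=p_j^r-e_j\cA_j^r+\cO(\jb t^{-1/2}),\qquad
\dot\pi_j^r,\ \ddot\pi_j^r=\cO(1),\qquad
\pi_{j\parallel},\ \dot\pi_{j\parallel}=\cO(\jb t^{1/4}).
\label{pi}
\end{equation}
\emph{Moreover $G(t)$ and $G(t)^\dagger$ preserve $\cS$ for each $t$, with bounds that depend on $f$ only through $F$.}

\medskip\noindent\emph{Proof.} For any derivative $\partial$, the commutation relations give
\begin{equation}
G^\dagger\Phi(h')G=\Phi(h')+2\sigma(h,h'),\qquad
-iG^\dagger(\partial G)=\partial\Theta+\Phi(\partial h)+\sigma(h,\partial h).
\label{weyl}
\end{equation}
Since $H_{\rm eik}=V-\Phi(\dot h)$, the equation for $G$ is equivalent to $\dot\Theta=U$, where $U=\sigma(h,\dot h)-V$.

For a real function $\gamma(k)$, put $X_j[\gamma]=\sigma(h,\gamma e^{i\nu_jt-ik\cdot y_j})$. Explicitly,
\begin{equation}
X_j[\gamma]=\sum_le_l\operatorname{Re}\int d^3k\,\frac{g^{n_l}\cdot\gamma}{\nu_l}
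\Big[e^{i(\nu_j-\nu_l)t-ik\cdot(y_j-y_l)}-e^{i\nu_jt-ik\cdot(y_j-\bar y_l)}\Big].
\label{X}
\end{equation}
Then $U=\sum_je_jX_j[g^{n_j}]-V$. Apart from a constant, $U$ is a sum of the integrals in Lemma~1 with $p=1$. The Coulomb term is of type (a), and the terms of type (b) have $q\ge0$.

Each $y$-derivative raises $p$ by one. A term of type (b) depends on the transverse coordinates only through $y_{j\perp}$. A transverse derivative therefore also raises $q$ by one. Lemma~1 yields
\begin{equation}
\partial_\parallel U=\cO(\jb t^{-1}),\qquad \partial_\perp U=\cO(\jb t^{-3/2}).
\end{equation}
We may thus define, with $\bar y=(\bar y_1,\dots,\bar y_N)$,
\begin{equation}
\Theta(t,y)=\int_0^tU(s,\bar y)\,ds-\int_t^\infty\big[U(s,y)-U(s,\bar y)\big]\,ds .
\label{Theta}
\end{equation}
It obeys $\dot\Theta=U$, $\partial_\perp\Theta=\cO(\jb t^{-1/2})$ and $\partial_\parallel\Theta=\cO(\ln\jb t)$.

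For the transverse components, Eqs.~\eqref{G} and \eqref{weyl} give
\begin{equation}
\pi_j^r=p_j^r-e_j\cA_j^r+\partial_j^r\Theta-e_jX_j[g^r+\ell_j^r].
\end{equation}
In Eq.~\eqref{X} with $\gamma=g^r+\ell_j^r$, the first term with $l=j$ vanishes because its integrand is odd in $k^r$. All other terms fall under Lemma~1 with $p=1$, and with $q=-1$ in case (b). They are $\cO(\jb t^{-1/2})$. Time derivatives insert bounded factors into these absolutely convergent integrals. This proves the first two claims in Eq.~\eqref{pi}.

For the longitudinal component, let $h_j$ be the $j$th summand of $h$. We use Eq.~\eqref{geom} together with
\begin{equation}
|e^{i\nu t-ik_\perp\cdot y}-1|\le|k_\perp||y|+\min(\nu t,2),\qquad \min(\nu t,2)\le2(\nu t)^{1/8},
\end{equation}
and find
\begin{equation}
|h_j|\le Cg_0\Big(|y|+\min\big\{t,\ t^{1/8}\omega^{-1/2}\nu_j^{-3/8}\big\}\Big).
\label{hbound}
\end{equation}
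The integral $\int_0^{\omega_0}d\omega\,\omega^{-1}\int_0^{2\omega}d\nu\,\nu^{-3/4}$ converges. Hence the vacuum norm satisfies $\|h\|\le C\jb y\jb t^{1/8}$.

A longitudinal derivative multiplies $h_j$ by a factor of size at most $\omega$, which compensates $f\le F/\omega$. After a transverse or time derivative, $h_j$ is bounded by $Cg_0$. Every derivative of $h$ therefore has $\|\cdot\|_f$ norm at most $C\jb y\jb t^{1/8}$. By Eq.~\eqref{weyl}, the field terms in $\pi_{j\parallel}$ and $\dot\pi_{j\parallel}$ are $\cO(\jb t^{1/8})$ and the $\sigma$ terms are $\cO(\jb t^{1/4})$. This proves the last claim in Eq.~\eqref{pi}.

Finally, Eq.~\eqref{hbound} gives $\|h\|_f\le C(|y|+t)$. Conjugation by $G$ shifts the creation and annihilation operators by $\tilde h$, so it changes $\cN$-weighted norms by polynomials in $\|h\|_f$. Together with Eq.~\eqref{weyl}, this shows that $G$ and $G^\dagger$ preserve $\cS$. \hfill$\square$

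\subsection{Collinear propagation and proof of Theorem 1}

We eliminate the small spinor components, as in light-front QED~\cite{KS}. We then remove the oscillating terms with a corrector that grows sublinearly in time, a device from diffractive optics~\cite{JMR}.

\emph{Step 1: small components.} By Lemma~2, $\Xi=G^\dagger\psi$ obeys $i\dot\Xi=K\Xi$, where $K=K_0+L+D$ and
\begin{equation}
K_0=-2\sum_jE_jP_j^-,\qquad L=-2\sum_jP_j^-\pi_{j\parallel},\qquad
D=\sum_jD_j,\quad D_j=\alpha_j^r\pi_j^r+\beta_jm_j .
\end{equation}
The matrix $K_0$ is invertible on the range of $1-P$, and $R=-K_0^{-1}(1-P)$ is $\lambda$ times a fixed matrix. For any $v=Pv$, set
\begin{equation}
v_1=RDv,\qquad v_2=R\big[(L+D)v_1-i\dot v_1\big].
\end{equation}
We have $LP=PL=0$, and $D_j$ reverses $\alpha_{j\parallel}$ for particle $j$ only. It follows that $PDP=0$ and $PDRDv=\sum_jD_j^2v/2E_j$. Substitution gives the exact identity
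\begin{equation}
(i\partial_t-K)(v+v_1+v_2)=\Big(i\partial_t-\sum_j\frac{D_j^2}{2E_j}\Big)v+(i\partial_t-L-D)v_2 .
\label{resid}
\end{equation}
Suppose $v$, $\dot v$ and $\ddot v$ are bounded in $\cS$. Then Eq.~\eqref{pi} gives $\|v_1\|\le C\lambda$ and $\|v_2\|\le C\lambda^2\jb t^{1/4}$. The last term of Eq.~\eqref{resid} has norm at most $C\lambda^2\jb t^{1/2}$.

\emph{Step 2: the mass shift.} The Dirac algebra gives $D_j^2=\pi_{j\perp}^2+m_j^2+\alpha_j^1\alpha_j^2[\pi_j^1,\pi_j^2]$. With Eqs.~\eqref{cond} and \eqref{pi},
\begin{align}
\sum_j\frac{D_j^2}{2E_j}&=\lambda\big[H_c+Y(t)+\cO(\jb t^{-1/2})\big],\\
Y&=\sum_j\frac1{2z_j}\Big[-e_j\{p_j^r,\cA_j^r\}+ie_j\alpha_j^1\alpha_j^2\,\epsilon_{rr'}\partial_j^r\cA_j^{r'}+e_j^2:\!\cA_j^r\cA_j^r\!:\Big].
\end{align}
Normal ordering is with respect to $\Omega$. The operators $Y$ and $\dot Y$ are $\cO(1)$, and they commute with $P$.

\emph{Step 3: the fluctuations average out.} We claim that
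\begin{equation}
Z(t)=\int_0^tY(s)\,ds=\cO\big(\sqrt{\jb t\ln\jb t}\,\big).
\label{Z}
\end{equation}
By Eq.~\eqref{geom}, the distribution of $\nu_j$ under the measure $g_0^2(1+2\|f(k)\|)\,d^3k$ has density
\begin{equation}
\rho(\nu)\le C\int_{\nu/2}^{\omega_0}d\omega\,(1+2F/\omega)\le C\ln(4\omega_0/\nu),\qquad 0<\nu<2\omega_0 .
\end{equation}
For the terms linear in $\cA$, the time-integrated test function has squared $\|\cdot\|_f$ norm at most
\begin{equation}
C\int d\nu\,\rho(\nu)\min(t,2/\nu)^2\le C\jb t\ln\jb t .
\end{equation}
If $f$ is bounded, so is $\rho$, and the logarithm is absent.

For the quadratic term, write $\cA_j^r(s)=a(\xi_s)+a^\dagger(\xi_s)$. The time-integrated kernels are $\int_0^t\xi_s\otimes\xi_s\,ds$, its conjugate, and $\int_0^t\xi_s\otimes\bar\xi_s\,ds$. The overlap $(\xi_s,\xi_{s'})$ is a sum of two Fourier transforms, at $\pm(s-s')$, of functions bounded by $\rho$. By Plancherel's theorem the squared Hilbert--Schmidt norms are at most
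\begin{equation}
\int_0^t\!ds\int_0^t\!ds'\,|(\xi_s,\xi_{s'})|^2\le Ct\int d\nu\,\rho(\nu)^2\le Ct .
\end{equation}
Derivatives in $y$ only insert bounded powers of $k$. This proves Eq.~\eqref{Z}.

\emph{Step 4: the remainder.} Let $u(\tau)=\cJ(\tau)G(0)^\dagger\phi\Omega$. Free Schr\"odinger evolution preserves Schwartz functions and commutes with $\cN$. Hence $u$ and its $\tau$-derivatives are bounded in $\cS$ for $\tau\le\tau_0$. Choose
\begin{equation}
v(t)=\big(1-i\lambda Z(t)\big)u(\lambda t).
\end{equation}
For $t\le\tau_0/\lambda$ we have $\lambda Z=\cO(\epsilon_\lambda)$, so $v$ meets the conditions of Step~1. Direct differentiation gives
\begin{equation}
i\dot v-\lambda(H_c+Y)v=i\lambda^2\big([H_c,Z]+YZ\big)u .
\end{equation}
The full residual in Eq.~\eqref{resid} therefore has norm at most
\begin{equation}
C\Big(\lambda^2\sqrt{\jb t\ln\jb t}+\lambda\jb t^{-1/2}\Big).
\end{equation}
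Its integral over $0\le t\le\tau_0/\lambda$ is at most $C\epsilon_\lambda$.

Apply Eq.~\eqref{duhamel} to $\psi'=G(v+v_1+v_2)$, using the unitarity of $G$. The initial mismatch is at most $C\lambda$, and $\|v+v_1+v_2-u\|\le C\epsilon_\lambda$ throughout. This proves Eq.~\eqref{main}. All bounds used $f$ only through $F$, and the logarithm in $\epsilon_\lambda$ arose only in Step~3. \hfill$\square$

\subsection{The factorized density matrix}

Let $\Xi_z=G(t)^\dagger\psi(t)$ for energies $z=(z_1,\dots,z_N)$. Define $\varrho_{zz'}$ by tracing $|\Xi_z\rangle\langle\Xi_{z'}|$ over the photons. The case $z\neq z'$ describes interference between different energies. Theorem~1 gives, in trace norm,
\begin{equation}
\varrho_{zz'}=\cJ_z\,\varrho_0\,\cJ_{z'}^\dagger+O(\epsilon_\lambda),\qquad
\varrho_0(y,y')=\phi(y)\phi(y')^\dagger\,S(y,y'),
\label{rho}
\end{equation}
where the soft function is
\begin{equation}
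S(y,y')=\big\langle G(0,y')\,G(0,y)^\dagger\big\rangle_f .
\end{equation}
This is the hard $\times$ soft $\times$ collinear form, with a bound on the remainder.

The soft function fixes a measurable distribution. By Eq.~\eqref{pi}, $q_j=G(t)p_{j\perp}G(t)^\dagger$ is the kinetic transverse momentum with the quiver motion removed, up to a decaying term. For $b_j\perp n_j$, the joint characteristic function of these drift momenta is
\begin{equation}
\big\langle e^{i\sum_jb_j\cdot q_j}\big\rangle=\int dy\,\phi(y)^\dagger\phi(y+b)\,S(y+b,y)+O(\epsilon_\lambda).
\label{char}
\end{equation}

\section{Background soft function and criteria for vacuum behavior}
\label{sec:soft}

\subsection{Exponentiation and the LP criteria}

The operator $G(0,y')G(0,y)^\dagger$ equals $e^{-i\Phi(\eta)}$ times a phase independent of $f$, with $\eta=h(0,y)-h(0,y')$. Equation~\eqref{state} then gives exactly
\begin{equation}
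S(y,y')=S^{\rm vac}(y,y')\,e^{-(\eta,f\eta)} .
\label{S}
\end{equation}
For a transverse displacement $y=y'+b$,
\begin{equation}
\eta=\sum_je_j\frac{g^{n_j}}{i\nu_j}\,e^{-ik\cdot y'_j}\big(e^{-ik\cdot b_j}-1\big).
\label{eta}
\end{equation}

\noindent\textbf{Theorem 2.} \emph{(a) $S=S^{\rm vac}$ for all $y,y'$ if and only if $f(k)P_Tn_j=0$ for every $j$ and almost every $k$. For a back-to-back pair, this means that the background is polarized along $n_1\times k$. If two of the directions are not antiparallel, it means $f=0$.}

\noindent\emph{(b) $\cJ(\tau)=\cJ^{\rm vac}(\tau)$ for all $\tau$ if and only if $f=0$ almost everywhere.}

\medskip\noindent\emph{Proof.} Since $f\ge0$, the exponent in Eq.~\eqref{S} vanishes exactly when $f\eta=0$ almost everywhere. The vector $\eta$ is a linear combination of the $P_Tn_j$, so the condition in (a) is sufficient.

For necessity, take only one $b_j$ nonzero in Eq.~\eqref{eta}. Then $\eta$ is $P_Tn_j$ times a scalar that is nonzero almost everywhere on the coupled modes. If $n_j\ne\pm n_l$, the vectors $P_Tn_j$ and $P_Tn_l$ span the polarization plane for almost every $k$, which forces $f=0$.

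Part (b) follows from Eq.~\eqref{J}, because $\kappa[f]>0$ unless $f=0$. \hfill$\square$

\medskip
The vacuum is thus the only state in the class \eqref{state} that leaves both factors unchanged. The phase $e^{-i\tau e_j^2\kappa[f]/2z_j}$ depends on the energy, so it cannot be absorbed into the soft function.

\subsection{Mixtures and the failure of the factorized form}

Averaging over an unobserved parameter, such as the impact parameter of a collision, produces a mixture of backgrounds. Consider Gaussian states $f_\zeta\le F/\omega$ distributed with a probability measure $dw(\zeta)$. The error in Eq.~\eqref{rho} is uniform in $\zeta$, so we may average that equation. The result is the vacuum formula with the kernel $\varrho_0^{\rm vac}(y,y')$ multiplied by
\begin{equation}
\mathcal B=\int dw(\zeta)\,\exp\Big[-(\eta,f_\zeta\eta)-i\kappa[f_\zeta]\sum_js_j\Big],\qquad
s_j=\frac{e_j^2\tau}{2}\Big(\frac1{z_j}-\frac1{z_j'}\Big),
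\end{equation}
where $\tau=\lambda t$. The factorized form survives when $\mathcal B=\mathcal B_s(y,y')\prod_j\mathcal B_j(s_j)$, with the $s_j$ varying independently.

\medskip\noindent\textbf{Theorem 3.} \emph{For $N\ge2$, the factorized form survives if and only if $\kappa[f_\zeta]$ is almost surely constant.}

\medskip\noindent\emph{Proof.} If $\kappa$ is constant, its phase leaves the integral and factorizes. Conversely, set $y=y'$, so that $\eta=0$. Then $\mathcal B=\chi(\sum_js_j)$, where $\chi(s)=\int dw\,e^{-is\kappa[f_\zeta]}$. A product form and $\chi(0)=1$ imply $\chi(s_1+s_2)=\chi(s_1)\chi(s_2)$. The variable $\kappa$ is bounded, so we can take the mixed derivative at zero. This gives $\chi''(0)=\chi'(0)^2$, which says that the variance of $\kappa$ vanishes. \hfill$\square$

\medskip
A mixture has the same propagator as the Gaussian state with $\bar f=\int dw\,f_\zeta$, and that state factorizes by Theorem~1. An equal mixture of the vacuum and a thermal bath does not. No condition on the propagator alone can therefore distinguish the backgrounds that factorize from those that do not.

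\subsection{The criterion for a general numerator}

We now return to an arbitrary tensor $\Delta_{\mu\nu}(k)$. In this subsection $n$, $\bar n$ and $k$ are four-vectors. In the Gaussian exponent of Ref.~\cite{Li}, the modification enters through
\begin{equation}
\mathcal K=\mathcal E^\mu\Delta_{\mu\nu}\mathcal E^\nu,\qquad
\mathcal E^\mu=\frac{n^\mu}{n\cdot k}-\frac{\bar n^\mu}{\bar n\cdot k}.
\end{equation}
The full contraction is gauge invariant because $k\cdot\mathcal E=0$. Its cross term alone is not.

\medskip\noindent\textbf{Proposition.} \emph{Fix $k\ne0$. The kernel $\mathcal K$ vanishes for all pairs of null directions on which it is defined if and only if the symmetric part of $\Delta_{\mu\nu}$ equals $k_\mu c_\nu+c_\mu k_\nu$ for some $c$.}

\medskip\noindent\emph{Proof.} Sufficiency follows from $k\cdot\mathcal E=0$. For necessity, write $\mathcal E=v-v'$, with $v$ and $v'$ on the surface $\{v^2=0,\ k\cdot v=1\}$. The tangent plane at $v$ is $\{k,v\}^\perp$. Choose $v'$ outside the span of $k$ and $v$. The two tangent planes are then distinct and together span $k^\perp$, so the vectors $\mathcal E$ fill an open subset of $k^\perp$. A quadratic form that vanishes there vanishes on all of $k^\perp$. It is therefore divisible by the linear form defining that hyperplane. \hfill$\square$

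\medskip
The condition $n^\mu\bar n^\nu\Delta_{\mu\nu}=0$ is neither necessary nor sufficient for $\mathcal K=0$. The tensor $\Delta_{\mu\nu}\propto k_\mu k_\nu$ violates it and has no effect. The model $\Delta_{\mu\nu}=f\,g_{T\mu\nu}(k;n)$ of Ref.~\cite{Li} satisfies it, but on shell
\begin{equation}
\bar n^\mu\bar n^\nu g_{T\mu\nu}=-\frac{4|k_\perp|^2}{(n\cdot k)^2},\qquad
\mathcal K=-\frac{4f}{|k_\perp|^2}=f\,\mathcal E^\mu\mathcal E_\mu .
\end{equation}
This is $f$ times the complete vacuum kernel. The axial gauge moves the whole effect into the self-energy of the $\bar n$ line, which Ref.~\cite{Li} leaves out of its criterion.

\subsection{Application: a back-to-back pair}

Take $n_2=-n_1$ and $e_1=-e_2=e$. For production at a point and a measurement of $q_1+q_2$, the relevant arguments are $y_1'=y_2'$ and $b_1=b_2=b$. Using $\nu_1\nu_2=k_\perp^2$ and $\nu_1+\nu_2=2\omega$ in Eq.~\eqref{eta}, we obtain
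\begin{equation}
\ln\frac{S(b)}{S^{\rm vac}(b)}=-\frac{e^2}{2\pi^3}\int\frac{d^3k}{\omega}\,\varphi^2\,f_{\theta\theta}(k)\,\frac{1-\cos k\cdot b}{k_\perp^2}.
\label{pair}
\end{equation}
Here $f_{\theta\theta}$ is the occupation of the polarization in the plane of $n_1$ and $k$. The right-hand side contains no power of $\lambda$. For a thermal $f$ it reproduces the massless limit of the exponent in Ref.~\cite{Gupta}, now derived from the dynamics.

Applying $-\nabla_b^2$ at $b=0$ gives the broadening of the LP distribution. With $\delta m^2=e^2\kappa[f]$, and since $0\le f_{\theta\theta}\le\tr f$,
\begin{equation}
0\le\delta\big\langle(q_1+q_2)^2\big\rangle=4e^2\!\int\!\frac{d^3k}{(2\pi)^3\omega}\,\varphi^2f_{\theta\theta}\le4\,\delta m^2 .
\end{equation}
For every unpolarized background, however anisotropic, the broadening is exactly $2\,\delta m^2$.

For a Planck spectrum these integrals converge as $\varphi\to1$. One finds $\delta m^2=e^2T^2/6$ and a broadening $e^2T^2/3$, in agreement with Refs.~\cite{DH} and \cite{Gupta}. To evaluate Eq.~\eqref{pair}, expand the Bose factor and integrate over rapidity and azimuth:
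\begin{equation}
\ln\frac{S}{S^{\rm vac}}=-\frac{2e^2}{\pi^2}\sum_{m\ge1}\int_0^\infty\frac{dk}{k}\,\big[1-J_0(kb)\big]K_0(mk/T).
\end{equation}
Differentiate in $b$, and use $\int_0^\infty J_1(kb)K_0(ka)\,dk=\ln(1+b^2/a^2)/2b$ and the product formula for $\sinh$. The result is
\begin{equation}
\ln\frac{S}{S^{\rm vac}}=-\frac{e^2}{\pi^2}\int_0^{\pi Tb}\frac{dx}{x}\,\ln\frac{\sinh x}{x}.
\end{equation}
The background factor is Gaussian for $Tb\ll1$ and decays exponentially for $Tb\gg1$.

\section{Conclusion}
\label{sec:concl}

Energetic Dirac particles coupled to the soft photon field factorize into Wilson lines and independent collinear propagators over the whole collinear time scale. This holds for any charge and any Gaussian background with $f\le F/\omega$, with remainder $O(\sqrt{\lambda\ln(1/\lambda)})$. At LP the background multiplies the soft function by $e^{-(\eta,f\eta)}$ and adds $e_j^2\kappa[f]$ to each squared mass. It has no other effect.

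The soft factor is unchanged only for polarizations orthogonal to all the Wilson lines, and the collinear factors only in the vacuum. Mixing over backgrounds destroys the product form exactly when the mass shift fluctuates.

Both background effects begin at order $e^2f$, where the modes we have omitted do not enter. Those modes can add further effects at higher orders, for instance Compton scattering of a background photon into an energetic one. Extending the remainder bound to include them, together with fermion loops, remains open.

\end{document}
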